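\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Isoperimetric comparison at a single scale]{A sharp Gauss--Bonnet
inequality by isoperimetric comparison at a single scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp isoperimetric comparison theorem for closed surfaces which
involves only the area and the Euler characteristic: Unless the curvature is
constant, the universal cover contains a disc of area $A\in[a,7a]$ and
perimeter $L$ with $L^2<4\pi A-\bar KA^2$, where $\bar K$ is the average
curvature. The scale $a$ is arbitrary if $\bar K\le0$, and is any number below a
universal fraction of the total area otherwise. Thus an isoperimetric inequality
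at one scale implies the same Gauss--Bonnet inequality, with the same equality
case, as a pointwise upper bound on curvature. In particular, the isoperimetric
profile of a two-sphere which is not round falls below the round profile within
a bounded factor of every prescribed area. We also obtain a form of the
Ahlfors--Schwarz lemma under a hypothesis at one scale.
\end{abstract}

\maketitle

\section{Introduction}

On a surface, an upper bound for the Gauss curvature is equivalent to an
isoperimetric inequality. If $K\le K_0$, then the area $A$ and perimeter $L$ of
every disc satisfy
\begin{equation}\label{eq:bol}
L^2\ge 4\pi A-K_0A^2,
\end{equation}
as shown by Beckenbach and Rad\'o \cite{BR} for $K_0=0$ and by Bol \cite{Bol} in
general. The converse follows by testing on very small discs, and Lytchak and
Wenger \cite{LW} have extended the equivalence to metric spaces. Following
Hamilton's isoperimetric estimate \cite{Ham}, Andrews and Bryan \cite{AB} used
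this relation to control the curvature of the normalized Ricci flow on the
two-sphere. They bounded the isoperimetric profile from below by explicit
functions which increase to the profile of the round metric. Bryan \cite{Br}
carried the method over to other closed surfaces.

It is natural to ask whether the constant curvature profile is also an upper
bound: Can some metric be isoperimetrically better than the metric of constant
curvature with the same area? For sufficiently small discs it cannot, since
somewhere $K$ is at least its average $\bar K=2\pi\chi(M)/|M|$. But how small
the discs must be depends on the metric, and at a scale fixed in advance this
argument says nothing.

Sharp upper bounds at all scales are known under a pointwise lower bound on
curvature \cite{MJ}. Without curvature assumptions the available results are of
two kinds. Those of the first kind apply at a finite scale, but with constants
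which are not sharp. They include the bounds for the Cheeger constant due to
Papasoglu \cite{Pa} and to Balacheff and Sabourau \cite{BS}, Gromov's
local-to-global criterion for hyperbolicity \cite{Gr}, and Papasoglu's version
of this criterion for planar surfaces, which assumes $L\ge100\sqrt A$ for areas
in an interval $[a,100a]$. Those of the second kind have sharp constants, but
concern a limit. Burago and Ivanov \cite{BI} treated areas tending to infinity
in the universal cover of a torus, Wenger \cite{We1} found the sharp constant
for hyperbolicity when all long curves are considered, and Wenger \cite{We2} and
Stadler and Wenger \cite{SW} obtained curvature bounds for asymptotic cones and
ultralimits.

Our main result, Theorem \ref{thm:main}, is both sharp and at a finite scale.
There is a universal $\varepsilon>0$ with the following property: \emph{If $M$
is a closed surface whose curvature is not constant, and $a>0$ satisfies
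$a\bar K\le\varepsilon$, then the universal cover of $M$ contains a disc with}
$$
a\le A\le 7a\qquad\text{\emph{and}}\qquad L^2<4\pi A-\bar KA^2 .
$$
The condition on $a$ is vacuous unless $M$ is a sphere or a projective plane.
Equivalently, if \eqref{eq:bol} holds for discs with area in $[a,7a]$, then
$K_0|M|\ge2\pi\chi(M)$, with equality only for constant curvature. Nothing is
assumed about smaller or larger discs, so the surface may for example be covered
with small bubbles attached by thin necks. For the two-sphere it follows that
the profile is less than the round one somewhere in every interval
$[\xi/C,\xi]$, where $C$ is universal (Theorem \ref{thm:profile}). The closest
result in spirit is that of Chodosh and Vikman \cite{CV}, who proved a sharp
comparison at each fixed radius for the areas of balls in the universal cover
of a surface of positive genus.

The method goes back to the observation of Beckenbach and Rad\'o that an
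isoperimetric inequality for circles in a conformal chart is a mean value
inequality for the conformal factor. We average the area measure against a
kernel for which the inequality on a \emph{single} circle becomes a differential
inequality at its centre. Near a maximum of this average the enclosed area is
determined up to a factor of $7$, so the maximum principle can be applied as in
Ahlfors' lemma \cite{Ah}. This settles the case $\chi\le0$. On the sphere the
lower order terms have the wrong sign. There we use the M\"obius group to show
that the hypothesis turns into a pointwise curvature bound as $a\to0$, and then
recover an exact statement for positive $a$ by linearizing.

The theorem stops short of an inequality between the profiles at each
individual area, and we do not know whether this holds. It would require
competitors other than discs: We show at the end of the paper that for discs
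the factor $7$ cannot be replaced by any number less than $2$. The constant
$\varepsilon$ comes from a compactness argument and is not explicit.

\section{Notation and preliminary results}

Surfaces are connected and metrics are smooth. Let $(N,\bar g)$ be the complete
simply connected surface of constant curvature $\kappa\in\{-1,0,1\}$, with
Laplacian $\Delta$ and area element $dx$. By the uniformization theorem, every
simply connected surface is isometric to some $(N,g)$ with $g=\sigma\bar g$. We
write $d\mu=\sigma\,dx$ for the area measure of $g$. A \emph{round disc} is a
geodesic disc of $\bar g$. In the usual conformal models these are bounded by
circles, so they are preserved by M\"obius transformations.

We say that $g$ \emph{satisfies $I(a,K_0)$} if \eqref{eq:bol} holds, with $A$
and $L$ measured in $g$, for every round disc with $a\le A\le7a$. For a
conformal metric on an open subset of $\CC$ we use the round discs whose
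closures lie in that subset.

It is convenient to label round discs by area instead of radius. Let $D(x,v)$
be the round disc with centre $x$ and $\bar g$-area $v$, and let $A(x,v)$ and
$L(x,v)$ be its area and perimeter in the metric $g$. Let $V(x,y)=V(y,x)$ be the
$\bar g$-area of a disc of radius $d_{\bar g}(x,y)$. Our main object is the
averaged area
\begin{equation}\label{eq:u}
u(x,v)=\int_N\left(1-\frac{V(x,y)}{v}\right)_+d\mu(y)
=\frac1v\int_0^vA(x,s)\,ds .
\end{equation}
This is smooth, increases with $v$, and satisfies $u\le A$. The kernel in
\eqref{eq:u} has integral $v/2$ with respect to $\bar g$, so $2u/v$ is a
mollification of $\sigma$.

We will use the following standard facts from potential theory. For a locally
bounded function $f$, let $f^*(x)$ be the limit as $r\to0$ of the essential
supremum of $f$ on the ball of radius $r$ about $x$. Then $f^*$ is upper
semicontinuous, $f\le f^*$ almost everywhere, and $f=f^*$ if $f$ is subharmonic.
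A bounded sequence of subharmonic functions has a subsequence $F_j$ converging
in $L^1_{\rm loc}$ to a subharmonic function $F$, and then
$\limsup F_j(x_j)\le F(x)$ whenever $x_j\to x$ \cite[Theorem 4.1.9]{Ho}. An
upper semicontinuous function on a disc is subharmonic, or identically
$-\infty$, if every $C^2$ function touching it from above has non-negative
Laplacian at the point of contact. Finally, for smooth $f$ and constant $c$ we
have Kato's inequality
$\Delta\max\{f,c\}\ge\one_{\{f>c\}}\Delta f$ in the sense of distributions.

Our differential inequalities will hold only where the function is large, and
we need compactness in this situation:

\begin{proposition}\label{prop:compact}
Let $f_j$ be uniformly bounded smooth functions on an open subset of $N$ which
converge to $f$ as distributions. Suppose $\Delta f_j\ge-C$ on $\{f_j>1\}$, with
$C$ independent of $j$. Then $\max\{f_j,1\}$ converges in $L^1_{\rm loc}$ to
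$F=\max\{f^*,1\}$. The function $F$ is locally the sum of a subharmonic function
and a smooth one, it equals $\max\{f,1\}$ almost everywhere, and
$\limsup f_j(x_j)\le F(x)$ whenever $x_j\to x$.
\end{proposition}

\begin{proof}
In a local conformal coordinate $z$, Kato's inequality shows that
$\max\{f_j,1\}+C'|z|^2$ is subharmonic for some constant $C'$. Hence every
subsequence of $\max\{f_j,1\}$ has a further subsequence converging in
$L^1_{\rm loc}$ and almost everywhere to a function $F$ with $F+C'|z|^2$
subharmonic. Clearly $f\le F$ almost everywhere. On $\{F>1\}$ we have $f_j\to F$
almost everywhere, so $f=F$ there. Thus $F=\max\{f,1\}$ almost everywhere, and
$F=F^*=\max\{f^*,1\}$ everywhere. The limit does not depend on the subsequence,
and all the assertions follow.
\end{proof}

\section{A differential inequality for the averaged area}

The reason for the choice of kernel in \eqref{eq:u} is that the Laplacian of $u$
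controls the isoperimetric deficit of one disc.

\begin{theorem}\label{thm:identity}
For every conformal metric $g=\sigma\bar g$ and every round disc $D(x,v)$,
\begin{align}
v\left(\Delta u+2\kappa\left(u-\frac v2\right)\right)+\kappa(A-v)^2
&=(4\pi v-\kappa v^2)\frac{\partial A}{\partial v}-4\pi A+\kappa A^2
\label{eq:identity}\\
&\ge L^2-4\pi A+\kappa A^2.\label{eq:ineq}
\end{align}
Equality holds in \eqref{eq:ineq} if and only if $\sigma$ is constant on
$\partial D(x,v)$.
\end{theorem}

\begin{proof}
In terms of the distance $d$, the function $V$ is $2\pi(\cosh d-1)$, $\pi d^2$
or $2\pi(1-\cos d)$. In each case $\Delta V=4\pi-2\kappa V$ and
$|\nabla V|^2=4\pi V-\kappa V^2$, so that as distributions
$$
\Delta(v-V)_+=(4\pi v-\kappa v^2)\,\delta(V-v)-(4\pi-2\kappa V)\one_{\{V<v\}} .
$$
We integrate this against $\mu$. Since $\int_{D(x,v)}V\,d\mu=v(A-u)$, we obtain
$$
v\Delta u=(4\pi v-\kappa v^2)\frac{\partial A}{\partial v}-4\pi A+2\kappa v(A-u),
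$$
which rearranges to \eqref{eq:identity}. Now $4\pi v-\kappa v^2$ is the square
of the $\bar g$-length of $\partial D(x,v)$, and $\partial A/\partial v$ is the
mean of $\sigma$ on this circle. Since $L$ is the integral of $\sqrt\sigma$
along the circle, \eqref{eq:ineq} and its equality case follow from the
Cauchy--Schwarz inequality.
\end{proof}

To combine this with $I(a,K_0)$ we must know that the area of $D(x,v)$ lies in
$[a,7a]$. The kernel vanishes on the boundary of the disc, so the value $u(x,v)$
alone gives no upper bound. The values at nearby centres do.

\begin{theorem}\label{thm:cover}
Let $v>0$, with $v\le4\pi/3$ if $\kappa=1$. Then
$$
A(x,v)\le 6.9\sup_{y\in D(x,v)}u(y,v).
$$
\end{theorem}

\begin{proof}
Choose a coordinate $z$ centred at $x$ with
$\bar g=(1+\kappa|z|^2/4)^{-2}|dz|^2$. Then
$$
V(z,y)=\frac{\pi|z-y|^2}{(1+\kappa|z|^2/4)(1+\kappa|y|^2/4)} .
$$
Write $D(x,v)=\{|z|<R\}$ and $\tau=\kappa R^2/4$, so that $-1<\tau\le\frac12$.
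For $y_\phi=\frac12Re^{i\phi}$ we compute
$$
\frac{V(0,y_\phi)}{v}=\frac{1+\tau}{4+\tau}\le\frac13,\qquad
\frac{V(R,y_\phi)}{v}=\frac{5-4\cos\phi}{4+\tau}\le\frac{5-4\cos\phi}{3}.
$$
If $|\phi|\le\pi/3$, the closed round disc about $y_\phi$ of $\bar g$-area
$\frac13(5-4\cos\phi)v\le v$ is geodesically convex and contains $0$ and $R$. It
therefore contains every $z\in[0,R]$, and for such $z$
$$
\frac1{2\pi}\int_{-\pi}^{\pi}\left(1-\frac{V(z,y_\phi)}v\right)_+d\phi
\ge\frac1{2\pi}\int_{-\pi/3}^{\pi/3}\frac{4\cos\phi-2}{3}\,d\phi
=\frac{2}{\sqrt3\,\pi}-\frac29>\frac1{6.9}.
$$
By rotational symmetry the same bound holds for all $z\in D(x,v)$. Integrating
with respect to $\mu$ shows that the mean of $u(y_\phi,v)$ is at least
$A(x,v)/6.9$.
\end{proof}

We fix $\theta=70/69$, and note that $\theta>1.01$. Theorem \ref{thm:cover} will
always be used in the following form:
\begin{equation}\label{eq:window}
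u(x,v)\ge a\ \text{ and }\ \sup_{D(x,v)}u(\cdot,v)\le\theta a
\quad\Longrightarrow\quad a\le A(x,v)\le7a .
\end{equation}

\section{Comparison with flat and hyperbolic metrics}

When $\kappa\le0$ the lower order terms in \eqref{eq:identity} have the sign
required by the maximum principle.

\begin{theorem}\label{thm:nonpositive}
Let $(M,g)$ be a closed surface with $\chi(M)\le0$ and average curvature
$\bar K$. If the lift of $g$ to the universal cover satisfies $I(a,\bar K)$ for
some $a>0$, then $g$ has constant curvature.
\end{theorem}

\begin{proof}
After scaling we have $\bar K=\kappa\in\{-1,0\}$ and $g=\sigma\bar g$, where
$\bar g$ has curvature $\kappa$ and the same area as $g$. The function
$u(\cdot,v)$ is invariant under deck transformations, and its $\bar g$-mean on
$M$ is $v/2$. Its maximum depends continuously on $v$, tends to zero as $v\to0$,
and is at least $v/2$. We can therefore fix $v$ so that the maximum is
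$\theta a$.

On the open set $\{u>a\}$, \eqref{eq:window} and the hypothesis make the
right-hand side of \eqref{eq:ineq} non-negative. Hence on this set
$$
(\Delta+2\kappa)\left(u-\frac v2\right)\ge-\frac\kappa v(A-v)^2\ge0 .
$$
The maximum of $u-v/2$ is non-negative, so by the strong maximum principle the
set where it is attained is open. Thus $u$ is constant, and $u=v/2=\theta a$
everywhere. The left-hand side of \eqref{eq:identity} is now
$\kappa(A-v)^2\le0$, so equality holds in \eqref{eq:ineq} for every $x$, and
$\sigma$ is constant on each circle $\partial D(x,v)$. Any two sufficiently
close points lie on one of these circles, so $\sigma$ is constant.
\end{proof}

The same argument gives a Schwarz lemma, in which the pointwise bound on the
conformal factor is replaced by a bound on its average at the scale of the
hypothesis.

\begin{theorem}\label{thm:schwarz}
Let $g$ be a conformal metric on the hyperbolic plane, not necessarily complete,
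which satisfies $I(a,-1)$. Then $u(x,2a)\le a$ for every $x$. Equality holds for
the hyperbolic metric.
\end{theorem}

\begin{proof}
We use the unit disc model. The pullback of $g$ by $z\mapsto\rho z$, where
$\rho<1$, also satisfies $I(a,-1)$, and converges to $g$ locally uniformly as
$\rho\to1$. So we may assume that $\sigma$ tends to zero at infinity. Then
$u(\cdot,v)$ attains its maximum, which is continuous in $v$ and tends to zero
with $v$. If the conclusion fails, there is $v\le2a$ for which this maximum lies
in $(a,\theta a]$. At the maximum point \eqref{eq:window} and \eqref{eq:ineq}
give $\Delta u\ge2(u-v/2)>0$, which is impossible.
\end{proof}

For a conformal metric on $\CC$ satisfying $I(a,-1)$, we can apply this at the
centre of the disc $\{|z|<R\}$ and let $R\to\infty$, to find that the total area
is at most $a$. After scaling, we conclude that a simply connected surface of
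infinite area is conformally hyperbolic as soon as $L^2\ge(4\pi+\eta)A$ holds
for some $\eta>0$ and all discs with area in one interval $[a,7a]$. The
Euclidean plane shows that $4\pi$ is the best constant.

\section{A curvature bound in the limit of small scales}

To prepare for the sphere, we show that $I(a,1)$ becomes the curvature bound
$K\le1$ as $a\to0$. This is a counterpart for area measures of the results on
ultralimits in \cite{We2,SW}, with the hypothesis confined to one scale. In this
section $\kappa=0$, so $A_j$ and $u_j$ are computed with Euclidean discs.

\begin{theorem}\label{thm:limit}
Let $g_j$ be conformal metrics on a domain $\Omega\subset\CC$ which satisfy
$I(a_j,1)$, where $a_j\to0$, and whose area measures converge weakly to $\mu$.
Suppose that for every compact $Z\subset\Omega$ there is $\delta>0$ such that
\begin{equation}\label{eq:N}
A_j(x,\delta a_j)\le1.01\,a_j\quad\text{for all $x\in Z$ and all large $j$.}
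\end{equation}
Then $d\mu=\sigma\,dx$ with $\sigma$ locally bounded and upper semicontinuous.
Either $\sigma\equiv0$, or $\log\sigma$ is locally integrable and
\begin{equation}\label{eq:liouville}
\Delta\log\sigma\ge-2\sigma
\end{equation}
in the sense of distributions. The second alternative holds if
$A_j(x_0,2a_j)\ge1.01\,a_j$ for some $x_0\in\Omega$ and all large $j$.
\end{theorem}

\begin{proof}
For $s>0$ define
$$
f_j^s(x)=\frac{u_j(x,2sa_j)}{a_j},\qquad
\alpha_j^s(x)=\frac{A_j(x,2sa_j)}{a_j},\qquad
\bar f^s(x)=\limsup_{j\to\infty,\ y\to x}f_j^s(y).
$$
By \eqref{eq:N} and a covering argument, $f^s_j\le\alpha_j^s\le C(1+s)$ on
compact sets for large $j$. Also $f_j^s\to s\mu$ as distributions. Hence $\mu$
has a locally bounded density $\sigma$, and since $\bar f^s$ is upper
semicontinuous, $\bar f^s\ge s\sigma^*$. From
$s\,\partial_sf_j^s=\alpha_j^s-f_j^s$ we see that $\bar f^s(x)$ is continuous
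and non-decreasing in $s$. By \eqref{eq:N} it is at most $1.01$ for small $s$.

We first obtain a differential inequality near any point $x_0$ such that
\begin{equation}\label{eq:active}
\bar f^s(x_0)>1\quad\text{for some }s .
\end{equation}
This includes every point with $\sigma^*(x_0)>0$. It also includes a point $x_0$
as in the last sentence of the theorem, because there
$f_j^s(x_0)\ge1.01(1-1/s)$. By continuity in $s$ we can choose a rational $s$,
and $s_1>s$, with
$$
1<\bar f^s(x_0)\le\bar f^{s_1}(x_0)<\theta .
$$
Then there is a disc $U\ni x_0$, with rational centre and radius, such that
$f_j^{s_1}\le\theta$ on a fixed neighbourhood of $\overline U$ for all large
$j$. Let $t\in[s,s_1]$. By \eqref{eq:window}, \eqref{eq:ineq} and $I(a_j,1)$,
\begin{equation}\label{eq:fj}
\Delta f_j^t\ge-\frac{(\alpha_j^t)^2}{2t}\ge-\frac{49}{2t}
\qquad\text{on }U\cap\{f_j^t>1\}.
\end{equation}
Proposition \ref{prop:compact} shows that $F_j^t=\max\{f_j^t,1\}$ converges in
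$L^1_{\rm loc}(U)$ to $F^t=\max\{t\sigma^*,1\}$. It also shows that
$s\sigma^*(x_0)\ge\bar f^s(x_0)>1$, and that $\sigma=\sigma^*$ almost everywhere
on $U\cap\{s\sigma^*>1\}$. Countably many sets of this form cover
$\{\sigma^*>0\}$, and $0\le\sigma\le\sigma^*$ almost everywhere. Thus
$\sigma=\sigma^*$ almost everywhere in $\Omega$, and from now on we use
$\sigma^*$ as the representative of $\sigma$. In particular \eqref{eq:active}
implies $\sigma(x_0)>0$.

To identify the limit of the right-hand side of \eqref{eq:fj}, note that
$\alpha_j^t=\partial_t(tf_j^t)$ increases with $t$. For $t\in(s,s_1]$ this gives
$$
\alpha_j^s\le\frac{tF_j^t-sF_j^s}{t-s}\qquad\text{on }U\cap\{f_j^s>1\}.
$$
The quotient is bounded, and converges in $L^1_{\rm loc}(U)$ to a non-negative
function which is at most $(1+t/s)F^s$, since $F^t\le(t/s)F^s$. We apply Kato's
inequality to \eqref{eq:fj}, and let $j\to\infty$ and then $t\to s$. The result
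is that $\sigma_s=F^s/s=\max\{\sigma,1/s\}$ satisfies
\begin{equation}\label{eq:sigmas}
\Delta\sigma_s\ge-2\sigma_s^2\qquad\text{in }U.
\end{equation}

Now let $\varphi$ be a positive $C^2$ function which touches $\sigma$ from above
at some point $x_0$. Then \eqref{eq:active} holds, and with $s$ as above we have
$\varphi(x_0)>1/s$, so $\varphi$ also touches $\sigma_s$ from above. It follows
that
\begin{equation}\label{eq:test}
\Delta\varphi+2\varphi^2\ge0\qquad\text{at }x_0,
\end{equation}
since otherwise \eqref{eq:sigmas} would make $\sigma_s-\varphi$ strictly
subharmonic near a local maximum.

This inequality improves itself, much as in the classical characterization of
logarithmically subharmonic functions by Montel and Rad\'o. Near $x_0$ all our
hypotheses are preserved by a M\"obius change of coordinate, with $\sigma$ and
$\varphi$ transforming as area densities. The substitution
$z=x_0+\zeta/(1-b\zeta)$ multiplies a density by $|1-b\zeta|^{-4}$, so we can
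choose $b\in\CC$ to make the gradient of the transformed $\varphi$ vanish at
$\zeta=0$. In that coordinate \eqref{eq:test} says that the metric
$\varphi|dz|^2$ has curvature at most $1$ at $x_0$. This statement does not
depend on the coordinate, and so $\Delta\log\varphi\ge-2\sigma$ at $x_0$.

Finally, on any disc with closure in $\Omega$, take uniformly bounded smooth
functions $\tau_k\ge\sigma$ converging pointwise to $\sigma$, and solve
$\Delta\psi_k=2\tau_k$. We have just shown that a $C^2$ function touching
$\log\sigma+\psi_k$ from above has non-negative Laplacian at the point of
contact. So either $\sigma$ vanishes on the disc, or $\log\sigma+\psi_k$ is
subharmonic there, in which case $\log\sigma$ is locally integrable and
$\Delta\log\sigma\ge-2\tau_k$. We let $k\to\infty$ and use the connectedness of
$\Omega$ to complete the proof.
\end{proof}

\section{Comparison with the round sphere}

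We now take $\kappa=1$, with $N=S^2\subset\RR^3$. Call a conformal metric on
$S^2$ \emph{balanced} if it has area $4\pi$ and $\int x\,d\mu=0$. By
uniformization and Hersch's lemma \cite{He}, every metric of area $4\pi$ on the
two-sphere is isometric to a balanced one. We will work with discs whose
$\bar g$-area lies in the interval $J(a)=[2.005\,a,\,2.01\,a]$. The first step
is an approximate form of the result.

\begin{theorem}\label{thm:approx}
Let $g_j$ be balanced metrics satisfying $I(a_j,1)$, where $a_j\to0$. Then for
large $j$ we have $u_j\le1.01\,a_j$ on $S^2\times J(a_j)$, and
$$
\lim_{j\to\infty}\ \sup_{v\in J(a_j)}
\left\|\frac2v\max\{u_j(\cdot,v),a_j\}-1\right\|_{L^2(S^2)}=0 .
$$
\end{theorem}

\begin{proof}
Define $v_j$ by $\max_xA_j(x,v_j)=1.01\,a_j$. The mean of $A_j(\cdot,v)$ is $v$,
so $v_j\le1.01\,a_j$. We claim that $\lambda_j=\sqrt{v_j/a_j}$ is bounded away
from zero.

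Suppose that $\lambda_j\to0$ along a subsequence. After rotations, the maximum
defining $v_j$ is attained at the north pole. Let $z$ be the stereographic
coordinate centred there, with $\bar g=(1+|z|^2/4)^{-2}|dz|^2$, and put
$\zeta=z/\lambda_j$. A disc of Euclidean area $a_j$ in the $\zeta$-plane is a
round disc of $\bar g$-area at most $v_j$, so its $g_j$-area is at most
$1.01\,a_j$. For large $j$ the disc of Euclidean area $2a_j$ about $\zeta=0$ has
$\bar g$-area at least $v_j$, so its $g_j$-area is at least $1.01\,a_j$. By
Theorem \ref{thm:limit}, a subsequence of the area measures converges in the
$\zeta$-plane to a non-zero density $\sigma$ which satisfies
\eqref{eq:liouville} and has total mass $m\le4\pi$. Integrating
\eqref{eq:liouville}, we find that the mean of $\log\sigma$ on $\{|\zeta|=R\}$
is at least $-\frac m\pi\log R-C$ for $R\ge1$. By Jensen's inequality the mean
of $\sigma$ on this circle is at least $cR^{-m/\pi}$, and since $\sigma$ is
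integrable we must have $m>2\pi$. Thus any weak limit on $S^2$ of this
subsequence of area measures has more than half of its mass at the north pole.
This contradicts $\int x\,d\mu_j=0$ and proves the claim.

It follows that \eqref{eq:N} holds in every stereographic chart. By Theorem
\ref{thm:limit}, any subsequential weak limit of $\mu_j$ has a bounded density
$\sigma$ with respect to $\bar g$, and
$$
\Delta\log\sigma+2\sigma-2\ge0\qquad\text{on }S^2 .
$$
The left-hand side has integral zero, because $\sigma$ has integral $4\pi$.
Hence it vanishes. By elliptic regularity $\sigma\bar g$ is a smooth metric of
curvature $1$, so $\sigma(x)=(1-|b|^2)(1-b\cdot x)^{-2}$ for some $b$ in the
open unit ball. Since $\int x\,\sigma\,dx=0$, we have $b=0$. Therefore $\mu_j$
converges weakly to $dx$.

Define $\hat v_j$ by $\max_xu_j(x,\hat v_j)=1.01\,a_j$, so that
$v_j\le\hat v_j\le2.02\,a_j$. Consider any choice of
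$v'_j\in[v_j,\hat v_j]$, and any subsequence along which $v_j'/(2a_j)$ has a
limit $s$. The functions $f_j=u_j(\cdot,v_j')/a_j$ are at most $1.01$ and
converge to the constant $s$ as distributions. By \eqref{eq:window},
\eqref{eq:ineq} and the claim, $\Delta f_j\ge-C$ on $\{f_j>1\}$. Proposition
\ref{prop:compact} gives
$$
\limsup_{j\to\infty}\max_{S^2}f_j\le\max\{s,1\},\qquad
\max\{f_j,1\}\to\max\{s,1\}\ \text{ in }L^2 .
$$
Taking $v_j'=\hat v_j$ in the first statement yields $\hat v_j/a_j\to2.02$, so
$J(a_j)\subset[v_j,\hat v_j]$ for large $j$. This proves the upper bound for
$u_j$. The second statement, with arbitrary $v_j'\in J(a_j)$, proves the
convergence.
\end{proof}

Next we show that the deviation from the round metric is bounded by a multiple
of its own square, and must therefore vanish. Below the level $u=a$ the
hypothesis need not apply, so we work with a truncation throughout.

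\begin{theorem}\label{thm:sphere}
There is $\varepsilon>0$ such that every metric of area $4\pi$ on the two-sphere
which satisfies $I(a,1)$ for some $a\in(0,\varepsilon]$ has constant curvature.
\end{theorem}

\begin{proof}
Let $g$ be balanced and satisfy $I(a,1)$, and write $J=J(a)=[v_-,v_+]$. For
$v\in J$ define functions on $S^2$ by
$$
w=\frac{2u}v-1,\qquad \tilde w=\frac{2\max\{u,a\}}v-1,\qquad q=\frac Av-1,
$$
and let
$$
X=\sup_{v\in J}\|\tilde w\|_{L^2},\qquad Q=\sup_{v\in J}\int_{S^2}q^2\,dx .
$$
By Theorem \ref{thm:approx}, if $a$ is sufficiently small, independently of $g$,
then $u\le\theta a$ on $S^2\times J$ and $X$ is as small as we wish. Theorem
\ref{thm:cover} then gives $A\le7a$, so $|q|\le3$. In what follows $C$ denotes
absolute constants.

Let $G_v=\{u(\cdot,v)>a\}$, and note that $G=G_{v_-}$ is contained in each
$G_v$. Outside $G_v$ we have $-1\le w\le\tilde w\le-1/401$, so
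\begin{equation}\label{eq:bad}
\|\tilde w-w\|_{L^1}\le|S^2\setminus G_v|_{\bar g}\le CX^2 .
\end{equation}
The function $w$ is the convolution of $\sigma-1$ with a kernel depending only
on distance. Since $g$ is balanced, $w$ is orthogonal to the constants and to
the linear functions. By \eqref{eq:bad}, the corresponding components of
$\tilde w$ are bounded by $CX^2$.

After multiplication by $2/v^2$, the identity \eqref{eq:identity} reads
\begin{equation}\label{eq:E}
E:=\Delta w+2w+2q^2=2(4\pi-v)\frac{\partial q}{\partial v}+2q(1+q).
\end{equation}
On $G_v$ we have $E\ge0$, by \eqref{eq:window}, \eqref{eq:ineq} and $I(a,1)$. We
use the two expressions for $E$ in turn.

By Kato's inequality and the first expression, the distribution
$$
\nu=\Delta\tilde w+2\tilde w+2q^2+2\cdot\one_{S^2\setminus G_v}
$$
satisfies $\nu\ge E\one_{G_v}\ge0$. So it is a positive measure, and its total
mass, obtained by testing against $1$, is at most $C(Q+X^2)$. This has two
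consequences. The first is that
\begin{equation}\label{eq:intE}
\int_GE\,dx\le C(Q+X^2)\qquad\text{for every }v\in J .
\end{equation}
The second is that $(\Delta+2)\tilde w$ is a measure of total variation at most
$C(Q+X^2)$. On the orthogonal complement of the linear functions, $\Delta+2$ is
inverted by a kernel which lies in $L^2(S^2)$, because
$\sum_{l\ne1}(2l+1)(l(l+1)-2)^{-2}<\infty$. Together with the bound on the
linear component of $\tilde w$, this gives
\begin{equation}\label{eq:X}
X\le C(Q+X^2).
\end{equation}

To estimate $Q$, fix $x\in G$. Since $\partial_v(v^2w)=2vq$, the mean value
theorem provides $v_x\in J$ with
$$
q(x,v_x)=\frac{v_+^2w(x,v_+)-v_-^2w(x,v_-)}{v_+^2-v_-^2}.
$$
The second expression in \eqref{eq:E}, with $E\ge0$ and $|q|\le3$, gives
$|\partial_v(q^2)|\le C(E+q^2)$ on $G\times J$. As $w=\tilde w$ on $G$, it
follows that for every $v\in J$
$$
q(x,v)^2\le C\tilde w(x,v_-)^2+C\tilde w(x,v_+)^2+C\int_J(E+q^2)(x,s)\,ds .
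$$
We integrate over $G$, using \eqref{eq:intE} and the fact that $J$ has length
less than $a$. On the complement of $G$ we use \eqref{eq:bad}. This yields
$$
Q\le CX^2+Ca(Q+X^2).
$$

For small $a$ we deduce $Q\le CX^2$, and then \eqref{eq:X} becomes $X\le CX^2$.
Since $X$ is small, $X=Q=0$. Thus $G=S^2$ up to a null set, and $w$, $q$ and $E$
vanish identically. In particular $A=v\in[a,7a]$ for $v\in J$, so equality holds
in \eqref{eq:ineq} for all the discs $D(x,v)$. As in the proof of Theorem
\ref{thm:nonpositive}, $\sigma$ is constant.
\end{proof}

\section{The Gauss--Bonnet inequality and the isoperimetric profile}

We can now state the result for all closed surfaces. Let $\varepsilon$ be as in
Theorem \ref{thm:sphere}; we may assume $\varepsilon<1$.

\begin{theorem}\label{thm:main}
Let $(M,g)$ be a closed surface, let $\bar K=2\pi\chi(M)/|M|$, and let $a>0$
satisfy $a\bar K\le\varepsilon$. If $g$ does not have constant curvature, then
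its universal cover contains a round disc with
$$
a\le A\le7a\qquad\text{and}\qquad L^2<4\pi A-\bar KA^2 .
$$
Consequently, if the universal cover satisfies $I(a,K_0)$, then
$$
K_0|M|\ge2\pi\chi(M),
$$
with equality if and only if $g$ has constant curvature $K_0$.
\end{theorem}

\begin{proof}
If there is no such disc, the universal cover satisfies $I(a,\bar K)$. When
$\chi(M)\le0$ we apply Theorem \ref{thm:nonpositive}. Otherwise we scale so that
$\bar K=1$; the universal cover is then a sphere of area $4\pi$, and Theorem
\ref{thm:sphere} applies. In both cases the curvature is constant.

For the second part, suppose $I(a,K_0)$ holds with $K_0\le\bar K$. Then
$I(a,\bar K)$ holds, so $g$ has constant curvature $\bar K$. A geodesic disc of
area $a$ has $L^2=4\pi a-\bar Ka^2$, which forces $K_0=\bar K$. The converse in
the equality case is the Gauss--Bonnet theorem.
\end{proof}

Let $h(\xi)$ denote the isoperimetric profile as normalized in \cite{AB}, that
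is, the least perimeter of a region of area $\xi|M|$. For the unit sphere it is
$4\pi\sqrt{\xi(1-\xi)}$.

\begin{theorem}\label{thm:profile}
There is a universal constant $C$ such that for every metric of area $4\pi$ and
non-constant curvature on the two-sphere, and every $\xi\in(0,\frac12]$, some
$\xi'\in[\xi/C,\xi]$ satisfies
$$
h(\xi')<4\pi\sqrt{\xi'(1-\xi')} .
$$
If $4\pi\xi\le7\varepsilon$, then $\xi'$ can be found in $[\xi/7,\xi]$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:main} with $a=\min\{4\pi\xi/7,\varepsilon\}$, and take
$\xi'=A/4\pi$ and $C=\max\{7,2\pi/\varepsilon\}$.
\end{proof}

We finish by showing that Theorem \ref{thm:main} is false with any factor less
than $2$ in place of $7$, even if discs of arbitrary shape are allowed. Fix
$n\ge4$ and let $b=4\pi/n$. Form a sphere of area $4\pi$ by attaching $n$ equal
legs, each a thin capped cylinder of length $T$, to a core whose area tends to
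zero as $T\to\infty$. A simple closed curve of length at most $2\pi$ either lies
in a single leg or stays within distance $\pi$ of the core. The smaller of the
two discs it bounds has area at most $b$ in the first case, and within $o(1)$ of
a multiple of $b$ in the second. Hence for any $\eta>0$ and large $T$, every
disc with area in $[(1+\eta)b,(2-\eta)b]$ satisfies
$L^2>4\pi^2\ge4\pi A-A^2$. Since $n$ is arbitrary, this happens at arbitrarily
small scales.

\end{document}
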